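# Eigenvalue collisions at the critical dimension, via a Gaussian Besicovitch–Federer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaramillo and Nualart showed, under two-point conditions on the covariance, that the eigenvalues of a Gaussian matrix field collide with positive probability if $Q>\beta+1$ and do not collide if $Q<\beta+1$. The critical case has since been treated only under additional structural assumptions. We settle it under the original conditions, for every collision pattern. More generally, on a time set of $\sigma$-finite critical Hausdorff measure, collisions have probability zero if and only if the set is purely unrectifiable. The proof rests on a Besicovitch–Federer theorem for Gaussian projections of doubling subsets of Hilbert space.

## 1. Introduction

### 1.1. Setting

Let $(T,\rho)$ be a compact metric space. Assume it is *doubling*: every subset can be covered by a bounded number of sets of at most half its diameter. Let $\xi$ be a centered real Gaussian field on $T$ such that, for some $c,C>0$ and all $s,t$,
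$$
\operatorname{Var}\xi(t)\ge c,\qquad \mathbb E(\xi(t)-\xi(s))^2\le C\rho(s,t)^2,\qquad \operatorname{Var}(\xi(t)\mid\xi(s))\ge c\rho(s,t)^2. \tag{H}
$$
By Dudley's theorem we may take $\xi$ continuous. Let $X=(\xi_1,\dots,\xi_n)$ consist of independent copies of $\xi$.

The *box case* is
$$
T=I=\prod_{j=1}^N[a_j,b_j],\qquad \rho(s,t)=\sum_{j=1}^N|s_j-t_j|^{H_j},\qquad Q=\sum_{j=1}^N\frac1{H_j},
$$
with $a_j<b_j$ and $0<H_j<1$. In this case (H) is equivalent to the hypotheses (H1)–(H2) of Jaramillo and Nualart [JN].

For the matrix model, fix $d\ge2$ and $\beta\in\{1,2\}$, and take $n=d+\beta d(d-1)/2$. Let $L$ be a real-linear isomorphism from $\mathbb R^n$ onto the real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) $d\times d$ matrices. Let $A$ be one such matrix, and put
$$Y(t)=A+LX(t).$$
This includes the GOE and GUE processes of [JN] and the self-adjoint model of [Y].

Let $\mathbf k=(k_1,\dots,k_l)$, with $k_i\ge2$ and $\sum k_i\le d$. A matrix has a *collision of type $\mathbf k$* if its list of eigenvalues contains disjoint groups of sizes $k_1,\dots,k_l$, each consisting of equal numbers. Set
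$$
\kappa=\sum_{i=1}^l\kappa_\beta(k_i),\qquad \kappa_\beta(m)=m-1+\frac{\beta m(m-1)}2.
$$
An ordinary collision has $\mathbf k=(2)$ and $\kappa=\beta+1$.

Hausdorff measure $\mathcal H^s$ is defined using the sums $\sum(\operatorname{diam})^s$, and $\mathcal L^n$ is Lebesgue measure. A subset $E$ of a metric space is *purely $k$-unrectifiable* if $\mathcal H^k(f(K))=0$ for every $K\subset\mathbb R^k$ and every Lipschitz map $f:K\to E$.

### 1.2. Previously known results

The following results concern the box case.

* Under (H), collisions have probability zero if $Q<\kappa$ and positive probability if $Q>\kappa$. This is the main theorem of [JN] for $\mathbf k=(2)$. Song, Xiao and Yuan [SXY] extended it to $\mathbf k=(k)$.
* These proofs use the hitting estimates of Biermé, Lacaux and Xiao [BLX]. Those estimates show that $F\subset\mathbb R^n$ is polar for $X$ when $\mathcal H^{n-Q}(F)=0$. Their extension to general time sets by Chen and Xiao [CX] also requires the critical measure to vanish.
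* Lee, Song, Xiao and Yuan [LSXY] proved non-collision at $Q=\kappa$ for $\mathbf k=(k)$, and Yuan [Y] treated general $\mathbf k$. Both use two assumptions of Dalang, Mueller and Xiao [DMX]. Assumption (A1) is a decomposition of the field into independent frequency bands, with Lipschitz low-frequency parts. Assumption (A3) requires certain covariances to have Hölder exponents strictly larger than the $H_j$. These assumptions allow the use of Talagrand's covering argument [T].
* Under the same assumptions, [LSXY] proves polarity of bounded sets whose $r$-neighborhoods have volume $O(r^Q(\log\log\frac1r)^a)$ with $a<1$. Hakiki, Lee and Xiao [HLX] recently treated polarity of points with logarithmic corrections, assuming stationary increments and strong local nondeterminism.

### 1.3. New results

**Theorem 1 (collisions).** *Assume only* (H).

**(a)** *In the box case,*
$$
\mathbb P\big(Y(t)\text{ has a collision of type }\mathbf k\text{ for some }t\in I\big)>0\quad\Longleftrightarrow\quad Q>\kappa .
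$$

**(b)** *In the box case, let $E\subset I$ be a Borel set of $\sigma$-finite $\mathcal H^\kappa$ measure in the metric $\rho$. Then almost surely there is no collision of type $\mathbf k$ at any $t\in E$.*

**(c)** *For general $(T,\rho)$, let $E\subset T$ be a Borel set of $\sigma$-finite $\mathcal H^\kappa$ measure. The probability of a collision of type $\mathbf k$ at some $t\in E$ is zero if and only if $E$ is purely $\kappa$-unrectifiable.*

The new case of (a) is $Q=\kappa$, where both (A1) and (A3) are removed. Parts (b) and (c) go beyond the earlier estimates when $\mathcal H^\kappa(E)>0$.

Theorem 1 follows from a characterization of the polar sets of critical size. Give $T\times\mathbb R^n$ the metric $\rho(s,t)+|x-y|$.

**Theorem 2 (polar sets).** *Assume* (H), *and let $n\ge1$ be arbitrary. Let $\Sigma\subset T\times\mathbb R^n$ be a Borel set of $\sigma$-finite $\mathcal H^n$ measure. Then*
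$$
\mathbb P\big((t,X(t))\in\Sigma\text{ for some }t\big)=0\quad\Longleftrightarrow\quad\Sigma\text{ is purely $n$-unrectifiable}.
$$
*In particular, in the box case with $n\ge Q$, every Borel set $F\subset\mathbb R^n$ of $\sigma$-finite $\mathcal H^{n-Q}$ measure is polar. Points are therefore polar when $n=Q$.*

This replaces "zero measure" in [BLX] by "$\sigma$-finite measure", with the same hypotheses on the field and no Minkowski-type condition on $F$. It does not cover the non-$\sigma$-finite cases allowed by the logarithmic factors in [LSXY] and [HLX].

The main work is the following projection theorem. Let $Z_1,Z_2,\dots$ be independent standard Gaussian vectors in $\mathbb R^n$. On the Hilbert space $\mathbb V=\mathbb R^n\oplus\ell^2$ define, wherever the series converges,
$$
\Psi(y,h)=y+W(h),\qquad W(h)=\sum_{j\ge1}h_jZ_j .
$$

**Theorem 3 (Gaussian projections).** *Let $D\subset\mathbb V$ be compact and doubling, and let $S\subset D$ be a Borel set of $\sigma$-finite $\mathcal H^n$ measure. If $S$ is purely $n$-unrectifiable, then $\mathcal L^n(\Psi(S))=0$ almost surely. Otherwise $\mathcal L^n(\Psi(S))>0$ almost surely.*

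For bounded linear projections, the Besicovitch–Federer theorem fails in every infinite-dimensional separable Banach space [BCW]. The map $W$ is almost surely unbounded, so there is no conflict.

### 1.4. Examples

*A field outside the earlier critical theory.* For $0<H<1$, Assouad's theorem [As] gives a curve $\gamma:[0,1]\to\mathbb R^m$ with $|\gamma(t)-\gamma(s)|\asymp|t-s|^H$. Let $\xi(t)=g_0+\sum_{i\le m}g_i\gamma_i(t)$, with independent standard Gaussians $g_i$. Then (H) holds, since
$$
\operatorname{Var}(\xi(t)\mid\xi(s))=\min_u\big[(1-u)^2+|\gamma(t)-u\gamma(s)|^2\big]\ge\frac{|\gamma(t)-\gamma(s)|^2}{1+|\gamma(s)|^2}.
$$
For $n\ge m$, almost surely $|X(t)-X(s)|\ge c(\omega)|t-s|^H$ for all $s,t$. The unusually small oscillations that (A1) produces [DMX, Proposition 2.3] are thus absent, and (A1) fails. Theorem 1 nevertheless gives non-collision at $H=1/(\beta+1)$.

*Fractal time sets.* For fractional Brownian motion of index $H$, part (b) excludes collisions on every Borel set $E\subset(0,\infty)$ of finite Euclidean $\mathcal H^{(\beta+1)H}$ measure.

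*Dimension alone does not decide.* If $T=[0,1]^\kappa$ has the Euclidean metric, part (c) shows that collisions do occur at the critical dimension.

## 2. Tools from geometric measure theory

Balls are closed and probability spaces are complete. Hitting events are projections of Borel sets, so they are measurable. We use four standard facts.

**(F1) Densities** [F, 2.10.19]. Let $S$ be a compact metric space with $\mu=\mathcal H^n|_S$ finite. For $\mu$-a.e. $p$, we have $\limsup_{r\to0}r^{-n}\mu(B(p,r))<\infty$. For Borel $E\subset S$, we have $\mu(B(p,r)\setminus E)=o(r^n)$ for $\mu$-a.e. $p\in E$.

**(F2) Fibers** [F, 2.10.11]. A Lipschitz map from such an $S$ to $\mathbb R^n$ has finite fibers over $\mathcal L^n$-a.e. point.

**(F3) Besicovitch–Federer in codimension one** [M, Theorems 15.6, 15.21, 18.1]. Let $\Gamma\subset\mathbb R^n\times\mathbb R$ be compact with $\mathcal H^n(\Gamma)<\infty$. Put $\pi_z(x,u)=x+uz$. There are countably many $C^1$ hypersurfaces $M_i$ such that
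$$\mathcal L^n\Big(\pi_z\big(\Gamma\setminus\textstyle\bigcup_iM_i\big)\Big)=0\quad\text{for a.e. }z\in\mathbb R^n.$$
Here $\pi_z$ is, up to a linear isomorphism, the orthogonal projection along $(-z,1)$.

**(F4) Rectifiable pieces.** A Borel subset $E$ of a separable Hilbert space fails to be purely $k$-unrectifiable if and only if the following holds. There are a Lipschitz map $f$ from $\mathbb R^k$ to the Hilbert space and a compact set $K\subset f^{-1}(E)$ of positive measure on which $Df$ exists and is injective. This follows from the theorems of Kirszbraun and Rademacher and the area formula [K].

We also need two lemmas. The first is a quantitative form of Besicovitch's alternative between multiple intersections and high density; compare [M, Chapter 18].

**Lemma 2.1.** *Let $\Lambda,R>0$, and let $\sigma$ be a probability measure on $\mathbb R^n$ with $\sigma(B(0,R))\ge\frac12$. Put*
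$$
\mathcal B(\sigma)=\operatorname{supp}\sigma\ \cup\ \{z:\sigma(B(z,u))>\Lambda u^n\text{ for some }u>0\}.
$$
*Then $\mathcal L^n(\mathcal B(\sigma)\cap B(0,R+1))\ge c(n,\Lambda)>0$.*

*Proof.* Let $U$ be an open set containing $\mathcal B(\sigma)\cap B(0,R+1)$. It suffices to bound $\mathcal L^n(U)$ below. We may assume that $\mathcal L^n(U)$ is less than the volume $v_n$ of the unit ball.

For $x\in\operatorname{supp}\sigma\cap B(0,R)$, the distance $u_x=\operatorname{dist}(x,U^c)$ then lies in $(0,1)$. A nearest point $z\in U^c$ lies in $B(0,R+1)$, so $z\notin\mathcal B(\sigma)$. Hence
$$\sigma(B(x,5u_x))\le\sigma(B(z,6u_x))\le\Lambda6^nu_x^n.$$
By the $5r$ covering lemma, choose disjoint balls $B(x_i,u_{x_i})$ whose fivefold enlargements cover $\operatorname{supp}\sigma\cap B(0,R)$. Their interiors lie in $U$, so $\frac12\le\Lambda6^n\mathcal L^n(U)/v_n$. ∎

The second is the classical cone lemma ([F, 3.3.6], [M, Lemma 15.14]). We include the proof because we need it in Hilbert space.

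**Lemma 2.2.** *Let $S\subset\mathbb V$ be compact and purely $n$-unrectifiable, with $\mu=\mathcal H^n|_S$ finite. Let $P$ be an orthogonal projection of rank $n$, and let $\mathcal C_P=\{x:|Px|\le|x|/2\}$. The set of $p\in S$ satisfying*
$$\mu\big((p+\mathcal C_P)\cap B(p,r)\big)=o(r^n)\qquad(r\to0) \tag{1}$$
*is $\mu$-null.*

*Proof.* Regard $\mu$ as an outer measure. Let $S_{\alpha,\delta}$ be the set of $p\in S$ for which the left side of (1) is at most $\alpha r^n$ for all $r\le2\delta$. Take $E\subset S_{\alpha,\delta}$ with $\operatorname{diam}E\le\delta$. With $\theta=1/16$, define for $p\in E$
$$h(p)=\sup\{|q-p|:q\in E,\ |P(q-p)|\le\theta|q-p|\}.$$
On $E_0=\{h=0\}$ the map $P$ has a Lipschitz inverse. Therefore $\mu(E_0)=0$.

Suppose $h=h(p)>0$. Choose $p^*\in E$ with $h/2\le|p^*-p|\le h$ and $|P(p^*-p)|\le\theta h$. Let $q\in E$ satisfy $|P(q-p)|\le\theta h$. By the definition of $h$, we have $|q-p|\le h$. For at least one $p'\in\{p,p^*\}$,
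$$h/4\le|q-p'|\le2h,\qquad |P(q-p')|\le2\theta h=h/8 .$$
So $q\in(p'+\mathcal C_P)\cap B(p',2h)$. It follows that
$$\mu\big(E\cap P^{-1}B(Pp,\theta h)\big)\le2\alpha(2h)^n.$$

Apply the $5r$ covering lemma to the balls $B(Pp,\theta h(p)/5)$, $p\in E\setminus E_0$, in the $n$-dimensional space $P\mathbb V$. They all lie in one ball of radius $2\operatorname{diam}E$. Comparing volumes gives $\mu(E)\le C_n\alpha(\operatorname{diam}E)^n$.

Summing over covers of $S_{\alpha,\delta}$ yields
$$\mu(S_{\alpha,\delta})\le C_n\alpha\,\mathcal H^n(S_{\alpha,\delta})=C_n\alpha\,\mu(S_{\alpha,\delta}).$$
For $\alpha=1/(2C_n)$ this set is therefore null. Every point satisfying (1) belongs to some $S_{\alpha,1/m}$. ∎

## 3. Proof of Theorem 3: the unrectifiable case

If $\Psi(S)$ has positive measure, then many points of $S$ are isolated in their fibers and have bounded occupation density at their images. We show that, for almost every point, having these properties with positive probability forces an approximate tangent plane. Lemma 2.2 then gives the result.

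### Step 0. Reductions

Take $\Omega=(\mathbb R^n)^{\mathbb N}$ with coordinates $Z_j$, and let $(e_j)$ be the standard basis of $\ell^2\subset\mathbb V$. For each $\omega$, the map $\Psi$ is linear on the subspace where its series converges. For each $x$, the series converges almost surely and
$$\mathbb E|\Psi(x)|^2\le n|x|^2. \tag{2}$$

By doubling, each $E\subset D$ can be covered by $C\varepsilon^{-C}$ sets of diameter at most $\varepsilon\operatorname{diam}E$, for $0<\varepsilon<1$. Dudley's bound and the equivalence of Gaussian moments [LT] give a continuous version of $\Psi$ on $D$, with
$$\mathbb E(\operatorname{diam}\Psi(E))^m\le C_m(\operatorname{diam}E)^m\qquad(E\subset D,\ m\ge1). \tag{3}$$
By martingale convergence in $C(D;\mathbb R^n)$, the series converges uniformly on $D$ almost surely. We work on the event $\Omega_0$ where it does. This event is unaffected by changing one $Z_j$.

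By (3) and a covering, any fixed $\mathcal H^n$-null subset of $D$ has a null image almost surely. A $\sigma$-finite Borel set is the union of a null set and countably many compact sets of finite measure. We may therefore assume that **$S$ is compact and purely $n$-unrectifiable, and that $\mu=\mathcal H^n|_S$ is finite.**

### Step 1. The graph and the good points

For $E\subset S$, write $\widehat E=\{(p,\Psi(p)):p\in E\}$.

**Lemma 3.1.** *Almost surely, $\mathcal H^n(\widehat S)<\infty$, and $\mathcal H^n(\widehat E)=0$ simultaneously for all $\mu$-null sets $E\subset S$.*

*Proof.* For each $k$, choose a deterministic cover of $S$ by subsets $E_{k,i}$ with diameters $\delta_{k,i}\le1/k$ and $\sum_i\delta_{k,i}^n\le\mu(S)+1/k$. Let $\hat\delta_{k,i}=\operatorname{diam}\widehat E_{k,i}$ and
$$V_k=\sum_i\hat\delta_{k,i}^{\,2n}/\delta_{k,i}^n\qquad(0/0=0).$$
By (3), $\sup_k\mathbb EV_k<\infty$. By Fatou's lemma, $V=\liminf V_k$ is almost surely finite.

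Let $K\subset S$ be compact, and let $\sum'$ denote summation over those $i$ for which $E_{k,i}$ meets $K$. If $K'\subset S\setminus K$ is compact, then for large $k$ no $E_{k,i}$ meets both $K$ and $K'$. The sets meeting $K'$ cover it, so
$$\limsup_k{\sum}'\delta_{k,i}^n\le\mu(S)-\mu(K').$$
By inner regularity, the left side is at most $\mu(K)$.

Uniform continuity gives $\sup_i\hat\delta_{k,i}\to0$. By Cauchy–Schwarz,
$$\mathcal H^n(\widehat K)\le\liminf_k{\sum}'\hat\delta_{k,i}^{\,n}\le\big(V\mu(K)\big)^{1/2}.$$
On $\{V<\infty\}$ this holds for all compact $K$ at once. In particular, $E\mapsto\mathcal H^n(\widehat E)$ is a finite Borel measure on $S$. Its inner regularity gives the assertion about null sets. ∎

For $\lambda\in\mathbb N$, let $G_\lambda$ be the set of $(\omega,p)\in\Omega_0\times S$ such that

**(G1)** $\Psi(q)\ne\Psi(p)$ whenever $q\in S$ and $0<|q-p|\le1/\lambda$;

**(G2)** $\mu\{q:|\Psi(q)-\Psi(p)|\le u\}\le\lambda u^n$ for all $u>0$.

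This set is Borel. Indeed, failure of (G1) is an $F_\sigma$ condition on $(\Psi,p)\in C(S;\mathbb R^n)\times S$, and (G2) can be tested on rational $u$. Let $G=\bigcup_\lambda G_\lambda$. Write $G^\omega\subset S$ and $G(p),G_\lambda(p)\subset\Omega$ for the sections.

Fix $\omega$ as in Lemma 3.1. By (F2), applied to $\widehat S$, almost every $x\in\mathbb R^n$ has a finite fiber under $\Psi|_S$. The Hardy–Littlewood maximal function of the finite measure $\Psi_*\mu$ is also finite almost everywhere. Hence $\Psi(S\setminus G^\omega)$ is Lebesgue null. By Lemma 3.1 and Fubini, it now suffices to prove
$$\mathbb P(G(p))=0\quad\text{for }\mu\text{-a.e. }p. \tag{4}$$

We record one more property. By (G2), the part of $G_\lambda^\omega$ mapped into any set of diameter at most $u$ has measure at most $\lambda u^n$. Thus, for every $\omega\in\Omega_0$,
$$\mathcal L^n(\mathcal N)=0\quad\Longrightarrow\quad\mu\big(G^\omega\cap\Psi^{-1}(\mathcal N)\big)=0. \tag{5}$$

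### Step 2. Blow-ups are compact

Fix $p\in S$. Let $\tau_r$ be the image of $r^{-n}\mu|_{B(p,r)}$ under $q\mapsto(q-p)/r$. A *blow-up at $p$* is a finite measure, possibly zero, that is a weak limit of $\tau_{r_k}$ for some $r_k\to0$. Weak convergence is tested against bounded norm-continuous functions on $\mathbb V$.

The unit ball of $\mathbb V$ is not compact, so blow-ups need not exist. The next lemma shows that mass escaping into new directions would supply enough independent randomness to violate (G1) or (G2).

**Lemma 3.2.** *Suppose $\mathbb P(G(p))>0$ and $\limsup_{r\to0}r^{-n}\mu(B(p,r))<\infty$. Then every sequence $r_k\to0$ has a subsequence along which $\tau_{r_k}$ converges weakly.*

*Proof.* Let $x^{>m}$ be the projection of $x$ onto the closed span of $\{e_j:j>m\}$. We claim that
$$\lim_{m\to\infty}\limsup_{r\to0}\tau_r\{x:|x^{>m}|>\varepsilon\}=0\qquad\text{for every }\varepsilon>0. \tag{6}$$

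This claim suffices. Given $r_k\to0$ and $\varepsilon>0$, it provides integers $m_i$ with
$$\sup_k\tau_{r_k}\{|x^{>m_i}|>2^{-i}\}\le\varepsilon2^{-i}.$$
Here finitely many initial $k$ are handled by increasing $m_i$. The set $\{|x|\le1:|x^{>m_i}|\le2^{-i}\text{ for all }i\}$ is compact. So the sequence is tight and has bounded mass, and Prokhorov's theorem applies.

Suppose (6) fails. Then for some $\varepsilon>0$ there are $m_k\to\infty$ and $r_k\to0$ such that the sets
$$\{q\in S\cap B(p,r_k):|(q-p)^{>m_k}|>\varepsilon r_k\}$$
have measure at least a fixed positive multiple of $r_k^n$. By doubling, each contains a subset of diameter at most $\varepsilon r_k/2$ and measure at least $\delta r_k^n$, where $\delta>0$ does not depend on $k$. Pick $q_k$ in this subset, and let $B_k$ be its closure. Put
$$u_k=\frac{(q_k-p)^{>m_k}}{|(q_k-p)^{>m_k}|},\qquad \ell_k(q)=\langle q-p,u_k\rangle .$$
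Then $\varepsilon r_k/2\le\ell_k\le r_k$ on $B_k$. In particular, $p\notin B_k$.

The standard Gaussian vector $\zeta_k=W(u_k)$ is independent of the completed $\sigma$-field
$$\mathcal F_k=\sigma\big(W(h):h\in\ell^2,\ h\perp u_k\big).$$
For $q\in B_k$, define
$$R_k(q)=\zeta_k-\frac{\Psi(q)-\Psi(p)}{\ell_k(q)}=-\frac{\Psi(q-p-\ell_k(q)u_k)}{\ell_k(q)} .$$
This is a continuous, $\mathcal F_k$-measurable random map. By (2), $\mathbb E|R_k(q)|^2\le4n/\varepsilon^2$. Let $\sigma_k$ be the image of $\mu|_{B_k}/\mu(B_k)$ under $R_k$.

Choose $\lambda$ with $a=\mathbb P(G_\lambda(p))>0$. By Markov's inequality there is $R$, independent of $k$, such that the event
$$O_k=\{\sigma_k(B(0,R))\ge\tfrac12\}\in\mathcal F_k$$
has probability at least $1-a/2$.

Suppose $G_\lambda(p)$ occurs and $r_k\le1/\lambda$. By (G1), $\zeta_k$ is outside the compact set $R_k(B_k)$, which contains $\operatorname{supp}\sigma_k$. By (G2), for all $u>0$,
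$$\sigma_k(B(\zeta_k,u))\le\frac{\mu\{q:|\Psi(q)-\Psi(p)|\le r_ku\}}{\delta r_k^n}\le\frac\lambda\delta u^n.$$
Thus $\zeta_k\notin\mathcal B(\sigma_k)$, with $\Lambda=\lambda/\delta$.

The Gaussian density is bounded below on $B(0,R+1)$. Lemma 2.1 and independence therefore give $\eta>0$, independent of $k$, such that for large $k$
$$\mathbb P(G_\lambda(p)\mid\mathcal F_k)\le1-\eta\quad\text{on }O_k.$$
Since $\mathbb P(G_\lambda(p)\cap O_k)\ge a/2$, we get
$$\mathbb E\big|\mathbf 1_{G_\lambda(p)}-\mathbb P(G_\lambda(p)\mid\mathcal F_k)\big|^2\ge\eta^2a/2.$$
But $\mathcal F_k\supset\sigma(Z_1,\dots,Z_{m_k})$. The left side is therefore at most the same expression with this smaller $\sigma$-field, which tends to zero by martingale convergence. This contradiction proves (6). ∎

### Step 3. Each coordinate is differentiable with respect to $\Psi$

**Lemma 3.3.** *For $(\mathbb P\otimes\mu)$-a.e. $(\omega,p)\in G$ and every $j\ge1$, there is $v_j\in\mathbb R^n$ such that, for every $\varepsilon>0$,*
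$$
\mu\Big\{q\in B(p,r):\big|\langle q-p,e_j\rangle-v_j\cdot\Psi(q-p)\big|>\varepsilon|\Psi(q-p)|\Big\}=o(r^n). \tag{7}
$$

*Proof.* Fix $j$ and put $\varphi(q)=\langle q,e_j\rangle$. Write $\Psi=\Psi'+\varphi Z_j$, where $\Psi'$ depends only on $(Z_i)_{i\ne j}$. The compact set
$$\Gamma=(\Psi',\varphi)(S)\subset\mathbb R^{n+1}$$
does not depend on $Z_j$, and is a Lipschitz image of $\widehat S$. By Lemma 3.1, $\mathcal H^n(\Gamma)<\infty$ for almost every $(Z_i)_{i\ne j}$.

Fix such coordinates, and apply (F3) to $\Gamma$. Then fix $Z_j=z$ outside the exceptional null set. On $S$ we have $\Psi=\pi_z\circ(\Psi',\varphi)$.

By the area formula, the critical values of each $\pi_z|_{M_i}$ form a null set. Near a regular point, $\pi_z|_{M_i}$ is a $C^1$ diffeomorphism onto an open set. There the last coordinate is a $C^1$ function of $\pi_z$. Consequently there are a null set $\mathcal N\subset\mathbb R^n$, countably many open sets $U_l\subset\mathbb R^n$, and functions $f_l\in C^1(U_l)$ such that the Borel sets
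$$E_l=\{q\in S:\Psi(q)\in U_l,\ \varphi(q)=f_l(\Psi(q))\}$$
cover $S\setminus\Psi^{-1}(\mathcal N)$.

By (5) and (F1), $\mu$-a.e. $p\in G^\omega$ lies in some $E_l$ with $\mu(B(p,r)\setminus E_l)=o(r^n)$. Since $\Psi$ is continuous on $S$, (7) holds at such a point with $v_j=\nabla f_l(\Psi(p))$.

Finally, the set of triples $(\omega,p,v_j)$ satisfying (7) is Borel, because rational $\varepsilon$ and dyadic $r$ suffice. Its projection to $(\omega,p)$ is analytic, hence measurable for the completed product measure. Fubini's theorem and a countable intersection over $j$ finish the proof. ∎

### Step 4. All blow-ups lie in one $n$-plane

**Lemma 3.4.** *For $\mu$-a.e. $p$ with $\mathbb P(G(p))>0$, there is an $n$-dimensional subspace $\Pi_p\subset\mathbb V$ that contains the support of every blow-up at $p$.*

*Proof.* By Lemma 3.3 and Fubini, we may assume that for almost every $\omega\in G(p)$ there are vectors $v_j$ satisfying (7) for all $j$.

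Suppose the conclusion fails. Then there are nonzero blow-ups $\tau^0,\dots,\tau^n$, not necessarily distinct, and $n+1$ linearly independent vectors, one in the support of each. Write $\tau^i=\lim_k\tau_{r_k^i}$.

Normalize these measures to be probability measures. Skorokhod's theorem gives, on an auxiliary space $(\Omega',\mathbb P')$, random vectors $x_k^i$ and $x^i$ with the respective laws, such that $x_k^i\to x^i$ almost surely. They all have norm at most one. Take the constructions for different $i$ to be independent. Linear independence is an open condition, so
$$\mathbb P'(x^0,\dots,x^n\text{ are linearly independent})>0. \tag{8}$$

On $\Omega\times\Omega'$, the series defining $\Psi(x_k^i)$ and $\Psi(x^i)$ converge almost surely. By (2) and dominated convergence, $\Psi(x_k^i)\to\Psi(x^i)$ in $L^2$. Pass to a subsequence along which the convergence is almost sure.

Since $\mathbb P(G(p))>0$, we can fix one $\omega\in G(p)$ for which all these convergence statements hold $\mathbb P'$-almost surely and (7) holds for all $j$. The masses of $\tau_{r_k^i}$ have positive limits. Hence (7) gives
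$$\mathbb P'\Big(\big|\langle x_k^i,e_j\rangle-v_j\cdot\Psi(x_k^i)\big|>\varepsilon|\Psi(x_k^i)|\Big)\longrightarrow0 .$$
Let $k\to\infty$ and then $\varepsilon\to0$. We obtain, $\mathbb P'$-almost surely,
$$\langle x^i,e_j\rangle=v_j\cdot\Psi(x^i)\qquad\text{for all }i,j. \tag{9}$$

The $n+1$ vectors $\Psi(x^i)\in\mathbb R^n$ satisfy a nontrivial relation $\sum c_i\Psi(x^i)=0$. Put $x=\sum c_ix^i$, so that $\Psi(x)=0$. By (9), the $\ell^2$ component of $x$ vanishes. Thus $x=(y,0)$, and $y=\Psi(x)=0$. The $x^i$ are therefore almost surely linearly dependent, contradicting (8). ∎

### Step 5. Conclusion

Fix a countable family $\mathcal P$ that is dense, in operator norm, among the orthogonal projections of rank $n$. By (F1), the conclusions of Lemmas 3.2 and 3.4 both hold at $\mu$-a.e. $p$ with $\mathbb P(G(p))>0$.

For such $p$, choose $P\in\mathcal P$ at distance less than $1/2$ from the projection onto $\Pi_p$. The closed set
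$$\mathcal A=\mathcal C_P\cap\{\tfrac12\le|x|\le1\}$$
is disjoint from $\Pi_p$, so every blow-up gives it measure zero. Lemma 3.2 and the portmanteau theorem imply $\tau_r(\mathcal A)\to0$ as $r\to0$. Summing over the radii $r,r/2,r/4,\dots$ gives (1).

By Lemma 2.2, the points satisfying (1) for some $P\in\mathcal P$ form a null set. This proves (4), and with it the first half of Theorem 3. ∎

## 4. Proof of Theorem 3: the converse

Suppose $S$ is not purely $n$-unrectifiable. Take $f:\mathbb R^n\to\mathbb V$ and $K$ as in (F4), and an open ball $B\supset K$.

Let $\Psi_m(y,h)=y+\sum_{j\le m}h_jZ_j$. The maps $\Psi_m\circ f$ are Lipschitz, with partial derivatives $\Psi_m(\partial_lf)$. By Gaussian moment bounds and dominated convergence, they form a Cauchy sequence in $L^{2n}(\Omega;W^{1,2n}(B))$. A subsequence converges almost surely in $W^{1,2n}(B)$, and hence uniformly. Its limit $g$ satisfies $g=\Psi\circ f$ on $K$, and $\partial_lg=\Psi(\partial_lf)$ almost everywhere.

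Fix $x\in K$ and write $\partial_lf(x)=(y_l,h^l)$. The matrix with columns $\Psi(\partial_lf(x))$ has rows $w_i+N_i$. Here the $w_i$ are the rows of the matrix with columns $y_l$. The $N_i$ are independent centered Gaussian vectors, each with a density on the subspace
$$V=\Big\{c\in\mathbb R^n:\sum_lc_lh^l=0\Big\}^\perp.$$

Injectivity of $Df(x)$ says that $V$ and the $w_i$ together span $\mathbb R^n$. Choose $n-\dim V$ of the $w_i$ that form a basis modulo $V$. Adding large multiples of a basis of $V$ to the remaining rows produces an invertible matrix. The determinant is therefore a nonzero polynomial in $(N_i)\in V^n$, and it is nonzero almost surely.

By Fubini, almost surely $\det Dg\ne0$ almost everywhere on $K$. A Sobolev map agrees, together with its derivative, with a $C^1$ map outside a set of arbitrarily small measure [EG, §6.6]. The inverse function theorem now gives $\mathcal L^n(g(K))>0$. Since $g(K)\subset\Psi(S)$, the proof is complete. ∎

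## 5. Proofs of Theorems 1 and 2

Regard $\xi(t)$ as a vector $\Phi(t)$ in the separable Hilbert space spanned by the field. By (H), $\Phi$ is a bi-Lipschitz embedding of $T$.

### 5.1. The equivalence in Theorem 2

We condition on one value of the field, as in [DMX]. Fix $t_0\in T$ and put $e_0=\Phi(t_0)/|\Phi(t_0)|$. On a compact neighborhood $U$ of $t_0$, the Lipschitz function $a(t)=\langle\Phi(t),e_0\rangle$ is bounded above and below by positive constants. Define
$$\gamma(t)=\Phi(t)/a(t)-e_0\in e_0^\perp,$$
and embed $e_0^\perp$ isometrically in $\ell^2$. The map $\gamma$ is Lipschitz on $U$, and
$$
|\gamma(t)-\gamma(s)|=\frac1{a(t)}\Big|\Phi(t)-\frac{a(t)}{a(s)}\Phi(s)\Big|\ge\frac{\operatorname{Var}(\xi(t)\mid\xi(s))^{1/2}}{a(t)}\ge c'\rho(s,t).
$$
It follows that, for each $R$, the map
$$J(t,y)=(-y/a(t),\gamma(t))$$
is bi-Lipschitz from $U\times B(0,R)$ onto a compact doubling subset of $\mathbb V$.

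On $U$, the field $X$ has the law of $a(t)(Z_0+W(\gamma(t)))$, where $Z_0$ is a standard Gaussian vector independent of $W$. In this representation,
$$X(t)=y\quad\Longleftrightarrow\quad\Psi(J(t,y))=-Z_0.$$
Let $\Sigma'=\Sigma\cap(U\times B(0,R))$. The graph of $X$ meets $\Sigma'$ with probability $\mathbb P(-Z_0\in\Psi(J\Sigma'))$. Since $Z_0$ has a positive density, this is zero exactly when $\Psi(J\Sigma')$ is almost surely Lebesgue null. By Theorem 3, that happens exactly when $\Sigma'$ is purely $n$-unrectifiable.

Countably many such pieces cover $\Sigma$, which proves the equivalence. ∎

### 5.2. Product sets

We use an elementary covering fact. Suppose a set $B$ can be covered by $O(r^{-u})$ sets of diameter at most $r$, as $r\to0$. Subdividing $B$ separately for each member of a cover of $E$ gives
$$\mathcal H^{s+u}(E\times B)\le C\,\mathcal H^s(E). \tag{10}$$
This applies to $B=(I,\rho)$ with $u=Q$. It also applies to compact pieces of a smooth manifold of dimension $u$.

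**Lemma 5.1.**

**(i)** *In the box case, $I$ is purely $k$-unrectifiable for every $k\ge1$. If $F\subset\mathbb R^n$ is a Lebesgue null Borel set, then $I\times F$ is purely $n$-unrectifiable.*

**(ii)** *For general $T$, let $E\subset T$ be Borel, and let $M\subset\mathbb R^n$ be a nonempty smooth submanifold of codimension $\kappa\ge1$. Then $E\times M$ is purely $n$-unrectifiable if and only if $E$ is purely $\kappa$-unrectifiable.*

*Proof.* We use the embedding $\Phi$ in order to apply (F4).

(i) Let $g$ be a Lipschitz map on $\mathbb R^k$ with $g(K)\subset\Phi(I)$, where $K$ is compact. Put $t=\Phi^{-1}\circ g$ on $K$. Then
$$|t_j(x)-t_j(x')|\le C|x-x'|^{1/H_j}\qquad(x,x'\in K).$$
Let $x$ be a density point of $K$, and fix an integer $m$. Every $x'\in K$ sufficiently close to $x$ can be joined to $x$ by a chain in $K$ with $m$ steps, each of length at most $3|x'-x|/m$. Summing the increments of each $t_j$ along the chain gives
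$$\rho(t(x),t(x'))\le C'm^{\max_jH_j-1}|x'-x|,$$
with $C'$ independent of $m$. Since $m$ is arbitrary, $Dg(x)=0$ whenever the derivative exists. By (F4), $I$ is purely $k$-unrectifiable.

Now suppose a Lipschitz map $f=(g,y)$ sends a compact set $K\subset\mathbb R^n$ of positive measure into $\Phi(I)\times F$, with $Df$ injective on $K$. Since $Dg=0$ almost everywhere on $K$, the derivative $Dy$ is injective almost everywhere on $K$. By the area formula, $y(K)\subset F$ has positive measure, a contradiction.

(ii) If $E$ is not purely $\kappa$-unrectifiable, take the product of a map from (F4) with a chart of $M$. This shows that $E\times M$ is not purely $n$-unrectifiable.

Conversely, let $f=(g,y)$ and $K\subset\mathbb R^n$ be as in (F4) for $\Phi(E)\times M$. At density points of $K$, the range of $Dy$ is tangent to $M$. So $\operatorname{rank}Dy\le n-\kappa$, and therefore $\operatorname{rank}Dg\ge\kappa$. Some fixed choice of $\kappa$ partial derivatives of $g$ is then linearly independent on a subset of $K$ of positive measure. By Fubini, some translate of the corresponding coordinate $\kappa$-plane meets this subset in positive $\kappa$-dimensional measure. Restrict $g$ to that plane and apply (F4). ∎

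*End of the proof of Theorem 2.* Suppose $F$ has $\sigma$-finite $\mathcal H^{n-Q}$ measure. Then $F$ is Lebesgue null, and $I\times F$ has $\sigma$-finite $\mathcal H^n$ measure by (10). By Lemma 5.1(i), $I\times F$ is purely $n$-unrectifiable. Hence $F$ is polar. ∎

### 5.3. Proof of Theorem 1

Consider the matrices whose distinct eigenvalues, in decreasing order, have multiplicities $m_1,\dots,m_s$. It is classical that they form a smooth submanifold; see [Ar]. This manifold is parametrized by the $s$ eigenvalues and a flag manifold of dimension $\frac\beta2(d^2-\sum m_i^2)$. Its codimension is therefore $\sum_i\kappa_\beta(m_i)$.

The function $\kappa_\beta$ is increasing, vanishes at $1$, and satisfies
$$\kappa_\beta(m+m')=\kappa_\beta(m)+\kappa_\beta(m')+1+\beta mm'.$$
Hence the set
$$F=\{x\in\mathbb R^n:A+Lx\text{ has a collision of type }\mathbf k\}$$
is a finite union of smooth manifolds of codimension at least $\kappa$. At least one of them has codimension exactly $\kappa$.

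**(c)** By (10), $E\times F$ has $\sigma$-finite $\mathcal H^n$ measure, and the manifolds of codimension greater than $\kappa$ contribute null sets. By Lemma 5.1(ii), $E\times F$ is purely $n$-unrectifiable exactly when $E$ is purely $\kappa$-unrectifiable. Apply Theorem 2 to $\Sigma=E\times F$.

**(b)** Combine (c) with Lemma 5.1(i).

**(a)** If $Q\le\kappa$, then $\mathcal H^\kappa(I)<\infty$ and (b) applies.

If $Q>\kappa$, we use the known argument from [JN]. By [BLX, Theorem 2.1], under (H) the field $X$ hits with positive probability every compact set of positive Bessel–Riesz capacity of order $n-Q$. The set $F$ contains a compact piece of a manifold of dimension $n-\kappa>n-Q$, and this piece has positive capacity. ∎

**Remark (time-dependent coefficients).** Parts (b) and (c), and hence non-collision for $Q\le\kappa$, also hold for $Y(t)=A(t)+L(t)X(t)$. Here $A(\cdot)$ and $L(\cdot)$ are deterministic and $\rho$-Lipschitz, and each $L(t)$ is an isomorphism. Indeed, $(t,x)\mapsto(t,A(t)+L(t)x)$ is bi-Lipschitz on bounded sets, so it preserves both $\sigma$-finiteness and pure unrectifiability in Theorem 2.
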